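\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PO}{\mathcal{P}_{\Omega}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{How Little Incoherence Does Robust PCA Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es, Li, Ma and Wright proved that Principal Component Pursuit corrects a constant fraction of uniformly located gross errors in a $\mu$-incoherent matrix whose rank is at most of order $n/(\mu\log^2n)$. We remove the bound on the rank. It is enough that the column and row spaces make an angle bounded away from zero, however small, with the vectors having $\log n$ nonzero entries, and that the program succeeds with some margin on the uncorrupted matrix. Without the first condition the problem is ill conditioned even when the error locations are known. The second is necessary apart from the margin. The locations need be neither uniform nor independent, and the error values may be chosen after the locations are seen. The theorem covers deterministic matrices of rank proportional to $n$, including positive semidefinite ones, for which the original hypotheses fail beyond rank $\sqrt n$. We also treat errors that arrive in bursts, and all error rates below $1/2$.
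\end{abstract}

\section{Introduction}

\subsection{Motivation}

We observe $M=L_0+S_0\in\R^{n_1\times n_2}$ and wish to find both terms. Here $L_0$ has rank $r\ge1$ and compact singular value decomposition $U\Sigma V^*$, and $S_0$ is supported in an unknown set $\Omega$. Principal Component Pursuit (PCP) is the convex program
\begin{equation}\label{eq:pcp}
\text{minimize}\quad\|L\|_*+\lambda\|S\|_1\qquad\text{subject to}\quad L+S=M.
\end{equation}
Write $n=\max(n_1,n_2)\ge3$ and $n_{(2)}=\min(n_1,n_2)$. The main theorem of Cand\`es, Li, Ma and Wright \cite{CLMW} assumes the incoherence conditions
\begin{gather}
\max_i\|U^*e_i\|^2\le\mu r/n_1,\qquad\max_j\|V^*e_j\|^2\le\mu r/n_2,\label{eq:inc}\\
\|UV^*\|_\infty\le\sqrt{\mu r/(n_1n_2)},\label{eq:joint}
\end{gather}
together with $r\le c\,n_{(2)}/(\mu\log^2n)$. It concludes that PCP with $\lambda=1/\sqrt n$ succeeds with high probability when $S_0$ is a fixed matrix restricted to a uniformly random set of small constant density.

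These hypotheses are meant to say that the principal components are not sparse, but they say much more. They exclude every matrix of rank $n/100$ once $n$ is large. They exclude every positive semidefinite matrix of rank above $\sqrt n$, since the diagonal of $UU^*$ forces $\mu\ge r$ in \eqref{eq:joint}. And, as noted in \cite{CLMW}, the errors in images are not scattered uniformly. How much of this does PCP need?

\subsection{What has to be assumed?}

We use three notions, one in place of each hypothesis above.

\paragraph{Distance from sparsity.} For an integer $1\le k\le n$, let
\[
\gamma_k(U)=\min\bigl\{\|(I-UU^*)x\|^2:\ \|x\|=1,\ |\operatorname{supp}x|\le k\bigr\},
\qquad\gamma_k=\gamma_k(U)\,\gamma_k(V).
\]
Equivalently, $1-\gamma_k(U)$ is the largest share of its energy that a vector in the column space can put on $k$ coordinates. Condition \eqref{eq:inc} implies $\gamma_k(U)\ge1-k\mu r/n_1$. This is often very wasteful. For instance, by the restricted isometry property of random projections, a typical subspace of $\R^n$ of dimension $0.99n$ has $\gamma_k(U)\ge0.005$ for $k$ proportional to $n$.

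\paragraph{Margin.} Let $T=\{UX^*+YV^*\}$ be the tangent space at $L_0$, so that $\PTp H=(I-UU^*)H(I-VV^*)$. We say that $L_0$ has \emph{margin $\epsilon$ at $\lambda$} if some $W_0\in T^\perp$ obeys
\begin{equation}\label{eq:margin}
\|W_0\|\le1-\epsilon,\qquad\|UV^*+W_0\|_\infty\le(1-\epsilon)\lambda.
\end{equation}
Margin $0$ says exactly that $(L_0,0)$ solves \eqref{eq:pcp} when there are no errors. Condition \eqref{eq:joint} corresponds to the particular choice $W_0=0$.

\paragraph{Spread supports.} A random subset $\Omega$ of a finite set is \emph{$\rho$-spread} if $\P(A\subset\Omega)\le\rho^{|A|}$ for every $A$. Examples are the uniform model of density $\rho$, the Bernoulli model $\Ber(\rho)$, and any random field in which each entry is corrupted with conditional probability at most $\rho$ given the others.

\subsection{Main result}

Say that PCP is \emph{exact on $\Omega$} if, for every $S_0$ supported in $\Omega$, the pair $(L_0,S_0)$ is the unique solution of \eqref{eq:pcp} with $M=L_0+S_0$. The signs and sizes of the errors may thus depend on $\Omega$.

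\begin{theorem}\label{thm:main}
There are numerical constants $C,c>0$ with the following property. Suppose that $\gamma_k\ge\gamma>0$, and that $L_0$ has margin $\epsilon>0$ at $\lambda=\beta/\sqrt n$, where $\beta\ge1$. Put $\theta=\epsilon/\beta$. If $\Omega$ is $\rho$-spread and
\begin{equation}\label{eq:rho}
\log\frac1\rho\ \ge\ \frac{C}{\theta^2\gamma}\Bigl(\log\frac e\gamma+\frac{\log n}{k}\Bigr),
\end{equation}
then PCP is exact on $\Omega$ with probability at least $1-\rho^{c\theta^2\gamma k}\ge1-n^{-10}$.
\end{theorem}

Neither $r$ nor $\mu$ appears. As soon as $k$ is at least a fixed multiple of $\log n$, any fixed positive $\gamma$ and $\theta$ allow a constant fraction of errors.

The theorem contains that of \cite{CLMW} with a logarithm to spare. Indeed, if \eqref{eq:inc}--\eqref{eq:joint} hold and $r\le n_{(2)}/(4\mu\log n)$, we may take $k=\lceil\log n\rceil$, $\gamma=1/4$, $W_0=0$, $\epsilon=1/2$ and $\beta=1$. The main gain lies beyond this case: Section \ref{sec:examples} applies the theorem to explicit positive semidefinite matrices of rank $(n-1)/3$.

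The next result shows that little more can be removed.

\begin{theorem}\label{thm:converse}
Let $n_1=n_2=n$ and $\Omega\sim\Ber(\rho)$.
\begin{enumerate}
\item[(a)] If $(L_0,S_0)$ solves \eqref{eq:pcp} for even one $S_0$, then $L_0$ has margin $0$ at $\lambda$.
\item[(b)] Let $\rho^k\ge n^{-1/2}$. For every $L_0$, with probability at least $1-e^{-\sqrt n}$ there is a nonzero $H\in T$ such that $\operatorname{rank}(L_0+tH)\le r$ for all $t$, and $\|\cP_{\Omega^c}H\|_F\le\gamma_k^{1/4}\|H\|_F$.
\item[(c)] Let $1/k\le\gamma\le1/4$ and $k\le n/4$. There is a rank-one $L_0$ with $\gamma_k\ge3\gamma/4$ and margin $1/2$ at $\lambda=1/\sqrt n$, for which PCP fails on $S_0=-\PO L_0$ with probability at least $1-(1-\rho^{9\gamma k})^n$.
\end{enumerate}
\end{theorem}

Suppose that an oracle who is told $\Omega$ faces, at some constant error rate, a linear problem on $T$ with bounded condition number. By (b), $\gamma_k$ is then bounded below for some $k\asymp\log n$. So, for a matrix with margin, \emph{whenever a constant fraction of erasures can be filled in stably, PCP corrects a constant fraction of errors exactly}. Part (c) shows that, for fixed $\theta$, the exponent $\gamma k$ in the failure probability and the term $(\log n)/(\gamma k)$ in \eqref{eq:rho} are optimal up to constants.

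\subsection{Relation to earlier work, and new ingredients}

Chandrasekaran et al.\ \cite{CSPW} and Hsu, Kakade and Zhang \cite{HKZ} allow deterministic supports, with an error fraction that vanishes as the rank grows. Wright et al.\ \cite{Wright} studied random singular vectors. The theorem of \cite{CLMW} was extended to dense errors with random signs in \cite{Ganesh}, and to sparsely observed matrices in \cite{Li,CJSC}. These extensions keep \eqref{eq:inc}--\eqref{eq:joint} and a rank at most of order $n/(\mu\log^2n)$. For matrix completion, Ding and Chen \cite{DC} reduced the second logarithm, and Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} have just removed it. Those theorems concern uncorrupted entries and require $\mu r\log n\lesssim n$. Chen \cite{Chen} showed that \eqref{eq:joint} cannot simply be deleted in robust PCA if planted clique is hard. This is consistent with Theorem \ref{thm:main}, since the indicator of a clique of size $o(\sqrt n)$ has no margin at $\lambda\asymp1/\sqrt n$.

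The proof in \cite{CLMW} combines Rudelson's sampling estimate \cite{Rudelson,CR} with Gross's golfing scheme \cite{Gross}. We replace both. Our sampling estimate, Theorem \ref{thm:sampling}, depends on the norms of submatrices of logarithmic size instead of the leverage scores, and it remains useful when those norms are close to one. Its proof treats a random matrix as a multiplication operator and splits it into creation and annihilation parts. This viewpoint is developed for Gaussian matrices by Bandeira et al.\ \cite{BKNPW}, and a related device appears in \cite{Hariri}. The last step of that proof is in the spirit of Combes and Thomas \cite{CT73}.

Our certificate comes from a random walk whose coordinates freeze at a barrier, an idea taken from Lovett and Meka \cite{LM}. Correcting oversized coordinates by least squares goes back at least to \cite{CT05}; see also \cite{LV}. The observation that drives our argument is that the frozen coordinates form a spread set. We can then compare them with a Bernoulli set through the selector theorem of Park and Pham \cite{PP}. The variant we need is proved by the method of Bednorz, Martynek and Meller \cite{BMM}, and we claim no novelty for it. A sharp form of the selector theorem is in \cite{Pham}.

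\subsection{Implications for generic matrices, bursts and dense errors}

At linear rank the margin is generic, so that the distance from sparsity is the only hypothesis left.

\begin{theorem}\label{thm:generic}
For every $\delta>0$ there is $\beta\ge1$ with the following property. Let $U,V\in\R^{n\times r}$ have orthonormal columns, with $r\ge\delta n$ and $\gamma_k\ge\delta$ for some $k\ge\delta\log n$. Let $\Gamma$ be an $r\times r$ standard Gaussian matrix. Then, with probability tending to one as $n\to\infty$, $L_0=U\Gamma V^*$ has margin $1/2$ at $\lambda=\beta/\sqrt n$. Theorem \ref{thm:main} then applies with $\rho$ depending only on $\delta$.
\end{theorem}

To model occlusions, partition the entries into \emph{cells} of arbitrary shape, each with at most $b$ entries, and corrupt whole cells. The partition is not known to the algorithm.

\begin{theorem}\label{thm:bursts}
Assume \eqref{eq:inc}--\eqref{eq:joint} and $r\le n_{(2)}/(4\mu b\log n)$. Let $\Omega$ be the union of a $\rho$-spread family of cells, where $\rho$ is below a small numerical constant. Then PCP with $\lambda=1/\sqrt{bn}$ is exact on $\Omega$ with probability at least $1-\rho^{c\,n_{(2)}/(\mu rb)}\ge1-n^{-10}$.
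\end{theorem}

Section \ref{sec:bursts} shows that the order $n/(b\log n)$ is optimal. Finally, when $\gamma_k$ is close to one, the error rate can approach $1/2$.

\begin{theorem}\label{thm:half}
For every $0<\rho<1/2$ there are $\kappa,\beta>0$ with the following property. Suppose that $\gamma_k\ge1-\kappa$ for $k=\lceil\log n\rceil$, and that some $W_0\in T^\perp$ obeys $\|W_0\|\le1/2$ and $\|UV^*+W_0\|_\infty\le\kappa/\sqrt n$. If $\Omega\sim\Ber(\rho)$, then PCP with $\lambda=\beta/\sqrt n$ is exact on $\Omega$ with probability at least $1-n^{-10}$.
\end{theorem}

\subsection{Notation}

We write $\|X\|$, $\|X\|_F$ and $\|X\|_*$ for the spectral, Frobenius and nuclear norms. The norms $\|X\|_1$ and $\|X\|_\infty$ are entrywise. For a set $A$ of coordinates, $\cP_A$ is the coordinate projection. Operators on matrices carry the norm induced by $\|\cdot\|_F$. The matrix $G\in\R^{n_1\times n_2}$ has independent standard normal entries. The letters $C,c$ denote positive numerical constants that may change from line to line.

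\subsection{Organization of the paper}

Section \ref{sec:arch} reduces Theorem \ref{thm:main} to two estimates, which are proved in Section \ref{sec:proofs}, and to the selector lemma, which is proved in the Appendix. Section \ref{sec:apps} contains examples and the proofs of Theorems \ref{thm:converse}--\ref{thm:half}. Section \ref{sec:disc} says what remains open.

\section{Architecture of the Proof}\label{sec:arch}

Fix a weight $s\ge\sqrt n$. For Theorem \ref{thm:main} we take $s=\sqrt n$. Define
\begin{gather*}
K=\{H:\ \|H\|_1+s\|\PTp H\|_*\le1\},\\
f(\Omega)=\max_{H\in K}\|\PO H\|_1,\qquad R=\max_{H\in K}\|H\|_F.
\end{gather*}
The norm defining $K$ is the support function of the set $\{F+W:\|F\|_\infty\le1,\ W\in T^\perp,\ \|W\|\le s\}$. Its dual norm is therefore
\begin{equation}\label{eq:phi}
\phi(X)=\max_{H\in K}\ip XH=\min_{W\in T^\perp}\max\bigl(\|X-W\|_\infty,\ \|W\|/s\bigr).
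\end{equation}
Put $w=\E\phi(G)$. Since $\phi$ is $R$-Lipschitz, the Gaussian Poincar\'e inequality gives $\operatorname{Var}\phi(G)\le R^2$. A mean is within one standard deviation of a median, so
\begin{equation}\label{eq:median}
\P(\phi(G)\le a)\ge1/2\quad\Longrightarrow\quad w\le a+R.
\end{equation}

\subsection{A null space condition}

\begin{lemma}\label{lem:nsp}
Let $W_0\in T^\perp$ and let $S_0$ be supported in $\Omega$. Passing from $(L_0,S_0)$ to $(L_0+H,S_0-H)$ increases the objective of \eqref{eq:pcp} by at least
\begin{equation}\label{eq:gain}
(\lambda-\|UV^*+W_0\|_\infty)\|H\|_1+(1-\|W_0\|)\|\PTp H\|_*-2\lambda\|\PO H\|_1.
\end{equation}
In particular, PCP is exact on $\Omega$ if $L_0$ has margin $\epsilon$ at $\lambda=\beta/s$, where $\beta\ge1$, and $f(\Omega)<\theta/2$, where $\theta=\epsilon/\beta$.
\end{lemma}

\begin{proof}
The subgradient inequality for the nuclear norm and the triangle inequality give
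\begin{align*}
\|L_0+H\|_*&\ge\|L_0\|_*+\ip{UV^*}H+\|\PTp H\|_*,\\
\|S_0-H\|_1&\ge\|S_0\|_1+\|H\|_1-2\|\PO H\|_1.
\end{align*}
Writing $\ip{UV^*}H=\ip{UV^*+W_0}H-\ip{W_0}{\PTp H}$ yields \eqref{eq:gain}. Under \eqref{eq:margin}, this quantity is at least $\lambda(\theta-2f(\Omega))(\|H\|_1+s\|\PTp H\|_*)$, which is positive for $H\ne0$.
\end{proof}

The distance from sparsity enters only through the following facts.

\begin{lemma}\label{lem:sparse}
(a) Every set $A$ of at most $k$ entries obeys $\|\cP_A\PT\|^2\le1-\gamma_k$.

(b) If $\|\cP_A\PT\|^2\le1-\gamma$ whenever $|A|\le m$, then $R^2\le4/(\gamma\min(m,s^2))$.
\end{lemma}

\begin{proof}
(a) Let $H$ be supported in $A$. Its columns are $k$-sparse, so $H'=(I-UU^*)H$ obeys $\|H'\|_F^2\ge\gamma_k(U)\|H\|_F^2$. At most $k$ columns of $H'$ are nonzero, so its rows are $k$-sparse. Hence $\|\PTp H\|_F^2\ge\gamma_k(V)\|H'\|_F^2\ge\gamma_k\|H\|_F^2$.

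(b) Let $H\in K$, let $A$ index its $m$ largest entries in absolute value, and put $a=\min(m,s^2)^{-1/2}$. Then $\|\cP_{A^c}H\|_F\le\|H\|_1/\sqrt m\le a$, and
\[
\sqrt\gamma\,\|\cP_AH\|_F\le\|\PTp\cP_AH\|_F\le\|\PTp H\|_*+\|H\|_1/\sqrt m\le a.
\]
Thus $\|H\|_F\le2a/\sqrt\gamma$.
\end{proof}

\subsection{From Bernoulli sets to spread sets}

We apply the next lemma twice: to the support of the errors, and to a set created by the certificate.

\begin{lemma}[Selector lemma]\label{lem:selector}
Let $I$ be finite, let $\mathcal A\subset[0,\infty)^I$ be compact and nonempty, and put $h(X)=\max_{a\in\mathcal A}\sum_{i\in X}a_i$. Fix $p,\eta\in(0,1)$, $\tau>0$ and an integer $m\ge0$. Call $X\subset I$ \emph{safe} if $h(X\cup A)<(1-\eta)\tau$ whenever $|A|\le m$. Suppose that $X\sim\Ber(p)$ is safe with probability at least $1/2$. If $\Lambda$ is $q$-spread and $x:=6q/(\eta^2p)\le1/2$, then
\[
\P(h(\Lambda)\ge\tau)\le4x^{m+1}.
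\]
\end{lemma}

\subsection{Reduction to Gaussian errors}

\begin{lemma}\label{lem:gauss}
Let $\Omega$ be the union of a $\rho$-spread family of cells of size at most $b$, and let $0<\theta\le1$. If $\log(1/\rho)\ge C\theta^{-2}(1+bw^2)$, then
\[
\P(f(\Omega)\ge\theta/3)\le\rho^{\theta^2/(288\,bR^2)}.
\]
\end{lemma}

\begin{proof}
For a cell $Q$ put $a_Q(H)=\|\cP_QH\|_1$, and identify a family of cells with its union. Then $f$ has the form required in Lemma \ref{lem:selector}. Let the $g_Q$ be independent standard normal variables. Since $\sum_Q(a_Q(H)-a_Q(H'))^2\le b\|H-H'\|_F^2$, the Sudakov--Fernique inequality gives $\E\max_{H\in K}\sum_Qg_Qa_Q(H)\le\sqrt b\,w$.

For $u\ge0$, let $X=\{Q:g_Q>u\}$ and $p=\P(g_Q>u)$. Then $X\sim\Ber(p)$ and $\E[g_Q\mid X]=v(1_X(Q)-p)$, where $v=\E[g_Q\mid g_Q>u]/(1-p)\ge\max(u,1/2)$. By Jensen's inequality, and because $\sum_Qa_Q\le1$ on $K$,
\begin{equation}\label{eq:mean}
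\E f(X)\le p+\frac{\sqrt b\,w}{\max(u,1/2)}.
\end{equation}

Take $u=48(1+\sqrt b\,w)/\theta$, so that $e^{-u^2}\le p\le1/u$. Then $\E f(X)\le\theta/48$, and $f(X)\le\theta/24$ with probability at least $1/2$. A family $A$ of at most $m=\lfloor\theta^2/(144bR^2)\rfloor$ cells has $f(A)\le\sqrt{mb}\,R\le\theta/12$. Since $f$ is subadditive, Lemma \ref{lem:selector} applies with $\tau=\theta/3$ and $\eta=1/2$. Our hypothesis ensures $\sqrt\rho\le p/96$, so $x=24\rho/p\le\sqrt\rho/4$. Therefore $4x^{m+1}\le\rho^{(m+1)/2}$, which gives the claim.
\end{proof}

By \eqref{eq:phi}, one task remains: to write $G$ as a matrix with bounded entries plus an element of $T^\perp$ of spectral norm $O(\sqrt n)$. The obvious splitting $G=\PT G+\PTp G$ will not do, because $\|\PT G\|_\infty$ can be of order $\sqrt{\log n}$.

\subsection{Certification by a random walk}\label{sec:walk}

Call a set $\Lambda$ of entries \emph{regular} if $\|\cP_\Lambda\PT\|^2<1-\gamma/2$. In that case $\cP_\Lambda\PTp\cP_\Lambda$ has eigenvalues at least $\gamma/2$ on the matrices supported in $\Lambda$. Let $\cR_\Lambda$ be its inverse there, extended by zero. Then
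\begin{equation}\label{eq:R}
\cP_\Lambda\PTp\cR_\Lambda=\cP_\Lambda,\qquad\|\PTp\cR_\Lambda\|^2=\|\cR_\Lambda\|\le2/\gamma.
\end{equation}

Let $(B_t)_{0\le t\le1}$ be a standard matrix Brownian motion with $B_1=G$, and fix a level $\ell>0$. Starting from $Z_0=0$ and $\Lambda=\emptyset$, let
\begin{equation}\label{eq:walk}
dZ_t=\cR_\Lambda\,dB_t,\qquad W_t=\PTp Z_t,\qquad F_t=B_t-W_t.
\end{equation}
Whenever an entry of $F_t$ outside $\Lambda$ reaches $\pm\ell$, add it to $\Lambda$. Entries that arrive together are added one at a time, in a fixed order. Stop as soon as $\Lambda$ is no longer regular, and in any case at time $1$. Denote the stopping time by $\zeta$ and the final set by $\Lambda_*$.

There are finitely many phases, and the coefficient in \eqref{eq:walk} is constant in each, so the process is well defined. By \eqref{eq:R} we have $\cP_\Lambda\,dF_t=0$, so an entry that reaches the barrier stays there. Consequently $\|F_\zeta\|_\infty\le\ell$, and $F_\zeta=\pm\ell$ on $\Lambda_*$. If $\Lambda_*$ is regular, then $\zeta=1$ and $G=F_1+W_1$.

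\subsection{Key lemmas}

The first estimate says that a sparse Bernoulli set is hardly worse than the worst set of logarithmic size.

\begin{theorem}\label{thm:sampling}
Let $P$ be an orthogonal projection on $\R^N$ such that $\|\cP_AP\|^2\le\kappa$ whenever $|A|\le k$. If $X\sim\Ber(p)$ with $0<p<1$, then for every $\Delta>0$,
\[
\P\Bigl(\|\cP_XP\|^2\ge(\sqrt\kappa+\sqrt p)^2+\Delta\Bigr)\le N\Bigl(\frac{p\kappa}{\Delta^2}\Bigr)^k.
\]
\end{theorem}

The second says that the walk usually runs to the end.

\begin{lemma}\label{lem:walk}
Assume $\gamma_k\ge\gamma$ and put $q=2e^{-\gamma\ell^2/18}$.
\begin{enumerate}
\item[(a)] The set $\Lambda_*$ is $q$-spread.
\item[(b)] If $q\le c\gamma^4n^{-2/k}$, then $\Lambda_*$ is regular with probability at least $7/8$.
\item[(c)] $\|W_\zeta\|\le C\sqrt{n/\gamma}$ with probability at least $7/8$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
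Take $s=\sqrt n$. Lemma \ref{lem:sparse} gives $R^2\le4/(\gamma k)$. Choose $\ell^2=C\gamma^{-1}(\log(e/\gamma)+k^{-1}\log n)$, so that Lemma \ref{lem:walk}(b) applies. By \eqref{eq:phi}, $\phi(G)\le\max(\ell,C/\sqrt\gamma)$ with probability at least $3/4$. Then \eqref{eq:median} yields
\[
w^2\le\frac C\gamma\Bigl(\log\frac e\gamma+\frac{\log n}k\Bigr).
\]
Under \eqref{eq:rho}, Lemma \ref{lem:gauss} with $b=1$ shows that $f(\Omega)<\theta/3$ except with probability $\rho^{\theta^2\gamma k/1152}$. This is at most $n^{-10}$ if the constant in \eqref{eq:rho} is large enough. Lemma \ref{lem:nsp} completes the proof.
\end{proof}

\section{Proofs of the Key Lemmas}\label{sec:proofs}

\subsection{Preliminaries}

We use two standard facts. First, a continuous martingale $Y$ with $Y_0=0$ and quadratic variation $[Y]$ obeys
\begin{equation}\label{eq:mart}
\P(Y_\zeta\ge a,\ [Y]_\zeta\le v)\le e^{-a^2/(2v)}.
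\end{equation}
Second, the unit sphere of $\R^d$ has a $1/4$-net of at most $9^d$ points, and $\|X\|\le2\max x^*Xy$, where $x$ and $y$ range over such nets.

\subsection{Proof of Theorem \ref{thm:sampling}}

Put $u_i=Pe_i$ and $\delta_i=1_X(i)$. The matrix $M(X)=\sum_i\delta_iu_iu_i^*$ has norm $\|\cP_XP\|^2$. Let $\cM$ be the operator of multiplication by $M(X)$ on the space of functions $\psi(X)\in\R^N$, with squared norm $\E\|\psi(X)\|^2$.

\paragraph{Low degrees.} Let $\sigma=\sqrt{p(1-p)}$, $\chi_i=(\delta_i-p)/\sigma$ and $\chi_A=\prod_{i\in A}\chi_i$. Every $\psi$ has an orthonormal expansion $\sum_A\psi_A\chi_A$. Let $J_m$ be the projection onto the terms with $|A|\le m$. From $\delta_i=p+\sigma\chi_i$ and $\delta_i\chi_i=\sigma+(1-p)\chi_i$ we obtain $\cM=\mathcal D+\sigma(\mathcal C+\mathcal C^*)$, where
\[
(\mathcal D\psi)_A=\Bigl(p\sum_{i\notin A}u_iu_i^*+(1-p)\sum_{i\in A}u_iu_i^*\Bigr)\psi_A,
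\qquad(\mathcal C\psi)_A=\sum_{i\in A}u_iu_i^*\psi_{A\setminus i}.
\]
Let $m<k$. Since $\sum_iu_iu_i^*=P$, we have $\|\mathcal DJ_m\|\le p+\kappa$. For $|A|\le k$, the hypothesis says that $\|\sum_{i\in A}c_iu_i\|^2\le\kappa\sum_{i\in A}c_i^2$. Hence, if $\psi=J_m\psi$,
\[
\sum_A\|(\mathcal C\psi)_A\|^2\le\kappa\sum_A\sum_{i\in A}\ip{u_i}{\psi_{A\setminus i}}^2
\le\kappa\sum_{A'}\sum_i\ip{u_i}{\psi_{A'}}^2\le\kappa\sum_{A'}\|\psi_{A'}\|^2.
\]
Thus $\|\mathcal CJ_m\|\le\sqrt\kappa$, and $\|J_m\cM J_m\|\le a:=(\sqrt\kappa+\sqrt p)^2$.

\paragraph{Decay from one degree to the next.} Let $\Pi$ be the spectral projection of $\cM$ for $[a+\Delta,\infty)$. Only $\mathcal C$ raises the degree, and it raises it by one, so
\[
\cM J_m=J_m\cM J_m+\sigma(J_{m+1}-J_m)\mathcal CJ_m.
\]
Because $\Pi$ commutes with $\cM$, it follows that for $m<k$,
\[
(a+\Delta)\|\Pi J_m\|\le\|\Pi\cM J_m\|\le a\|\Pi J_m\|+\sqrt{p\kappa}\,\|\Pi J_{m+1}\|.
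\]
Iterating, and using $\|\Pi J_k\|\le1$, we get $\|\Pi J_0\|^2\le(p\kappa/\Delta^2)^k$.

Now $\Pi$ is multiplication by the corresponding spectral projection $\Pi(X)$ of $M(X)$, and the constant functions $e_i$ lie in the range of $J_0$. Therefore
\[
\P(\|M(X)\|\ge a+\Delta)\le\E\operatorname{trace}\Pi(X)=\sum_i\E\|\Pi(X)e_i\|^2\le N\|\Pi J_0\|^2.
\]
This proves the theorem.\qed

\subsection{Proof of Lemma \ref{lem:walk}}

\paragraph{Proof of (a).} We have $dF_t=(\mathcal I-\PTp\cR_\Lambda)\,dB_t$, and the coefficient has norm at most $3/\sqrt\gamma$ by \eqref{eq:R}. Fix a nonempty set $A$, and let $E$ be a matrix equal to $\pm1$ on $A$ and to zero elsewhere. The martingale $\ip E{F_t}$ has quadratic variation at most $9|A|/\gamma$ at time $\zeta$. If $A\subset\Lambda_*$, then $\ip E{F_\zeta}=\ell|A|$ for one of the $2^{|A|}$ choices of $E$. By \eqref{eq:mart},
\[
\P(A\subset\Lambda_*)\le2^{|A|}e^{-\gamma\ell^2|A|/18}=q^{|A|}.
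\]

\paragraph{Proof of (b).} The function
\begin{equation}\label{eq:h}
h(X)=\|\cP_X\PT\|^2=\max_{H\in T,\ \|H\|_F\le1}\ \sum_{(i,j)\in X}H_{ij}^2
\end{equation}
has the form required in Lemma \ref{lem:selector}. By Lemma \ref{lem:sparse}(a), Theorem \ref{thm:sampling} applies to $P=\PT$ with $\kappa=1-\gamma$. Take $\Delta=\gamma/8$ and $p=(\gamma/24)^2(2n^2)^{-1/k}$. Then $(\sqrt\kappa+\sqrt p)^2\le\kappa+3\sqrt p\le1-7\gamma/8$. So, for $X\sim\Ber(p)$, with probability at least $1/2$,
\[
h(X)<1-3\gamma/4\le(1-\gamma/4)(1-\gamma/2).
\]
Now apply Lemma \ref{lem:selector} with $m=0$, $\eta=\gamma/4$ and $\tau=1-\gamma/2$. The set $\Lambda_*$ fails to be regular with probability at most $384q/(\gamma^2p)$, which is at most $1/8$ when $c$ is small.

\paragraph{Proof of (c).} For unit vectors $x,y$, the martingale $x^*W_ty$ has quadratic variation at most $2/\gamma$ by \eqref{eq:R}. Apply \eqref{eq:mart} and take a union bound over at most $9^{2n}$ pairs of net points.\qed

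\section{Examples and Applications}\label{sec:apps}

\subsection{Explicit matrices of linear rank}\label{sec:examples}

Let $n\equiv1\pmod{2d}$ be prime. Let $P$ be the projection onto the discrete Fourier modes whose frequencies are nonzero $d$th powers modulo $n$. It is a real circulant matrix of rank $r=(n-1)/d$. Gauss sums have modulus $\sqrt n$, and so $\|P-\frac rnI\|_\infty\le1/\sqrt n$. Hence, if $UU^*=P$,
\[
\gamma_k(U)\ge1-1/d-k/\sqrt n.
\]

Take $d=3$, and let $L_0$ be \emph{any} positive semidefinite matrix with the same range as $P$. The matrix $W_0=-\frac r{n-r}(I-P)\in T^\perp$ has norm at most $1/2$, and $UV^*+W_0=\frac n{n-r}(P-\frac rnI)$. So $L_0$ has margin $1/2$ at $\lambda=3/\sqrt n$, and $\gamma_k\ge1/9$ for $k\le\sqrt n/3$. By Theorem \ref{thm:main}, PCP corrects a constant fraction of errors with probability at least $1-e^{-c\sqrt n}$. For this matrix, the product $\mu r$ required by \eqref{eq:joint} is of order $n^2$.

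Theorem \ref{thm:half} also reaches linear rank. By Spencer's theorem \cite{Spencer}, any $m\le n$ vectors in $[-1,1]^n$ have a signed sum with entries at most $C\sqrt{m\log(2n/m)}$ in absolute value. Signing the pairs of opposite frequencies in $P$ accordingly gives a symmetric $L_0=UV^*$ with $\|UV^*\|_\infty\le C\sqrt{\log(4d)/(dn)}$. It satisfies the hypotheses of Theorem \ref{thm:half} when $d$ is a large constant and $n$ is large.

\subsection{Lower bounds: proof of Theorem \ref{thm:converse}}

\paragraph{Proof of (a).} At a solution, some subgradient $UV^*+W_0$ of the nuclear norm at $L_0$ equals $\lambda$ times a subgradient of the $\ell_1$ norm at $S_0$. Then $W_0\in T^\perp$, $\|W_0\|\le1$ and $\|UV^*+W_0\|_\infty\le\lambda$.

\paragraph{Proof of (b).} By symmetry we may assume $\gamma_k(U)\le\sqrt{\gamma_k}$. There are a unit vector $u$ in the column space and a set $A$ with $|A|\le k$ such that $\sum_{i\notin A}u_i^2=\gamma_k(U)$. With probability at least $1-(1-\rho^k)^n\ge1-e^{-\sqrt n}$, some column $j$ has $A\times\{j\}\subset\Omega$. Take $H=ue_j^*$.

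\paragraph{Proof of (c).} Let $m=\lceil8\gamma k\rceil$, so that $8\le m\le\min(9\gamma k,2k)$. Let $u$ have a head of $m$ entries equal to $\sqrt{(1-2\gamma)/m}$, a tail of $2k$ entries equal to $\sqrt{\gamma/k}$, and zeros elsewhere. Let $v$ have all entries equal to $1/\sqrt n$, and set $L_0=uv^*$. Any $k$ coordinates miss at least half of the tail, so $\gamma_k\ge\gamma(1-k/n)\ge3\gamma/4$. Since $\|u\|_\infty\le1/2$, the margin condition holds with $W_0=0$.

With probability at least $1-(1-\rho^{9\gamma k})^n$, the head of some column lies in $\Omega$. Replace that column of $L_0$ by zero, and adjust $S_0$ so as to keep the sum. The nuclear norm decreases strictly. The corresponding column of $S$ had $\ell_1$ norm at least $\sqrt{(1-2\gamma)m/n}\ge2\sqrt{\gamma k/n}$, and now has $\ell_1$ norm at most $2\sqrt{\gamma k/n}$. So $(L_0,S_0)$ is not optimal.\qed

\subsection{Generic matrices: proof of Theorem \ref{thm:generic}}

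The space $T$ does not depend on $\Gamma$. The role of $UV^*$ in \eqref{eq:margin} is played by $UOV^*$, where $O$, the polar factor of $\Gamma$, is Haar distributed. Take $s=\sqrt n$ and $\gamma=\delta$, and consider the norm
\[
\psi(X)=\min_{W\in T^\perp}\bigl(\|X-W\|_\infty/\beta+\|W\|/\sqrt n\bigr).
\]
It suffices to show that $\sqrt n\,\psi(UOV^*)\le1/2$ with probability $1-o(1)$. Since $\psi\le2\phi$, this norm is $2R$-Lipschitz, and $R^2\le4/(\delta k)=o(1)$.

\paragraph{A high barrier makes $W$ small.} Fix $\xi\in(0,1)$. Choose $\ell=\ell(\delta,\xi)$ so large that Lemma \ref{lem:walk}(b) applies and $q\le\xi^2/6$. With $m=\lceil\xi^2n\rceil$, the probability that some row or column contains $m$ entries of $\Lambda_*$ is at most $2n\binom nmq^m\le2n(e/6)^m=o(1)$. Let $\mathcal E$ be the complementary event.

For a unit vector $x$, let $x'$ retain the entries of modulus above $(\xi n)^{-1/2}$. There are fewer than $\xi n$ of them. On $\mathcal E$, all unit vectors $x,y$ obey
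\[
\|\cP_{\Lambda_*}(xy^*-x'y'^*)\|_F^2\le2\xi.
\]
The set $\Lambda$ only grows, so by \eqref{eq:R} the martingale $\ip X{Z_t}$ has quadratic variation at most $4\delta^{-2}\|\cP_{\Lambda_*}X\|_F^2$ at time $\zeta$. Apply \eqref{eq:mart} to $X=xy^*-x'y'^*$ for all pairs of net points. With probability $1-o(1)$, each of them obeys $\ip X{Z_\zeta}\le C\delta^{-1}\sqrt{\xi n}$.

The remaining term $x'^*Z_\zeta y'$ is at most the largest norm of a $d\times d$ submatrix of $Z_\zeta$, where $d=\lceil\xi n\rceil$. By \eqref{eq:mart} and a union bound over $\binom nd^29^{2d}$ pairs, this is at most $C\delta^{-1}\sqrt{d\log(en/d)}$ with probability $1-o(1)$.

Since $\|W_\zeta\|\le\|Z_\zeta\|$, these estimates bound the median of $\psi(G)$. As in \eqref{eq:median},
\[
\E\psi(G)\le\ell/\beta+C\delta^{-1}\sqrt{\xi\log(e/\xi)}+o(1).
\]
Choosing first $\xi$ and then $\beta$, we get $\E\psi(G)\le\sqrt\delta/(8\pi)$ for large $n$.

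\paragraph{From $G$ to $O$.} The matrix $O$ is independent of $\Gamma^*\Gamma$, so $\E[\Gamma\mid O]=c_rO$, where
\[
c_r=\frac{\E\|\Gamma\|_*}r\ge\frac{(\E\|\Gamma\|_F)^2}{r\,\E\|\Gamma\|}\ge\frac{\sqrt r}\pi.
\]
Also, $U\Gamma V^*$ has the law of $\E[G\mid U^*GV]$. Two applications of Jensen's inequality give
\[
\sqrt n\,\E\psi(UOV^*)\le\pi\sqrt{n/r}\;\E\psi(G)\le1/8.
\]
On each of the two components of the orthogonal group, $\sqrt n\,\psi(UOV^*)$ therefore has mean at most $1/4$. By the Poincar\'e inequality on $SO(r)$, whose constant is $C/r$, its variance there is at most $CR^2n/r=o(1)$. Chebyshev's inequality finishes the proof.\qed

\subsection{Bursts: proof of Theorem \ref{thm:bursts}}\label{sec:bursts}

Take $s=\sqrt{bn}$ and put $\nu=2\mu r/n_{(2)}\le1/(2b\log n)$. By \eqref{eq:joint}, $L_0$ has margin $1/2$ at $\lambda=1/s$, with $W_0=0$. By \eqref{eq:inc}, $\|\PT e_ie_j^*\|_F^2\le\nu$. Hence $\|H\|_F\le\sqrt\nu\,\|H\|_1+\|\PTp H\|_*$, and so $R^2\le\max(\nu,s^{-2})=\nu$. In this case the splitting $G=\PT G+\PTp G$ is good enough:
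\[
w\le\E\|\PT G\|_\infty+\E\|G\|/s\le\sqrt{2\nu\log(2n^2)}+2/\sqrt b\le C/\sqrt b.
\]
Lemmas \ref{lem:gauss} and \ref{lem:nsp}, with $\theta=1/2$, give the theorem.\qed

\medskip
To see that the rank is of the right order, let $n,r,b$ be powers of two with $rb\le n$. Let the columns of $U$ be the normalized indicators of $r$ consecutive blocks of length $n/r$, and let $V$ consist of $r$ columns of a normalized Hadamard matrix. Then $L_0=UV^*$ has $\mu=1$. Take the cells to be aligned vertical runs of length $b$, corrupted independently. If $r\ge2\log(1/\rho)\,n/(b\log n)$, then with probability at least $1-e^{-\sqrt n}$ the first block of some column $j$ lies in $\Omega$. The matrices $L_0+tu_1e_j^*$, where $u_1$ is the first column of $U$, then all have rank at most $r$ and agree outside $\Omega$.

\subsection{Rates up to one half: proof of Theorem \ref{thm:half}}

Put $\theta=(1-2\rho)/8$ and $s=1/(2\lambda)$. We shall choose $\beta\le1/2$ small, and then $\kappa\le\min(\theta\beta,1/20)$ small. The quantity \eqref{eq:gain} is at least $\lambda(1-\theta-2f(\Omega))(\|H\|_1+s\|\PTp H\|_*)$. So it suffices to show that $f(\Omega)\le\rho+2\theta$.

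By \eqref{eq:mean}, $\E f(\Omega)\le\rho+2w$. A convex $R$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by more than $\theta$ with probability at most $e^{-\theta^2/(2R^2)}$ \cite[Theorem 6.10]{BLM}, and $f$ is such a function. The function $h$ in \eqref{eq:h} is subadditive, so $h(A)\le1/2$ whenever $|A|\le k\lfloor1/(2\kappa)\rfloor$. Lemma \ref{lem:sparse}(b) then gives $R^2\le32\max(\kappa,\beta^2)/\log n$. The deviation probability is therefore at most $n^{-10}$ for small $\beta$ and $\kappa$. It remains to prove that $w\le\theta/2$.

Run the walk of Section \ref{sec:walk} with $\PT B_t$ in place of $B_t$, now calling $\Lambda$ regular when $h(\Lambda)<10\kappa$. Then $\|\cR_\Lambda\|\le2$ throughout, and $h(\Lambda_*)\le11\kappa$ because entries are added one at a time. Let $E$ be a sign matrix on a set $A$, and put $E'=\cP_{\Lambda^c}E$. Since $\cP_\Lambda\,dF_t=0$ and $\cR_\Lambda E'=0$, the quadratic variation of $\ip E{F_t}$ grows at the rate
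\[
\|\PT(\mathcal I-\cR_\Lambda\PTp)E'\|_F^2=\|\PT E'+\PT\cR_\Lambda\PT E'\|_F^2\le9h(A)|A|.
\]
Only sets with $h(A)\le11\kappa$ can be contained in $\Lambda_*$. As in Lemma \ref{lem:walk}(a), it follows that $\Lambda_*$ is $q$-spread with $q=2e^{-\ell^2/(198\kappa)}$.

Apply Theorem \ref{thm:sampling} with $\Delta=\kappa$ and $p=\kappa(2n^2)^{-1/k}\ge c\kappa$. It shows that $h(X)<5\kappa$ with probability at least $1/2$ for $X\sim\Ber(p)$. Take $\ell=C\sqrt{\kappa\log(1/\kappa)}$. By Lemma \ref{lem:selector} with $m=0$, $\eta=1/2$ and $\tau=10\kappa$, the walk reaches time $1$ with probability at least $7/8$. In that case $G=F_1+(W_1+\PTp G)$. As in Lemma \ref{lem:walk}(c), $\|W_\zeta\|+\|G\|\le C\sqrt n$ with probability at least $7/8$. By \eqref{eq:phi} and \eqref{eq:median}, $w\le\max(\ell,C\beta)+R$, which is at most $\theta/2$ for small $\beta$ and $\kappa$.\qed

\section{Discussion}\label{sec:disc}

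Once PCP works with a margin on the clean matrix, a constant fraction of random errors does no harm unless the column or row space comes close to a vector supported on about $\log n$ coordinates. The rank plays no separate role.

Two gaps remain. First, we have not shown that the term $\gamma^{-1}\log(e/\gamma)$ in \eqref{eq:rho} is needed. For $k\asymp\log n$ and fixed $\theta$, Theorem \ref{thm:converse}(c) matches our bound on $\log(1/\rho)$ up to the factor $\log(e/\gamma)$. For much larger $k$, an error rate polynomial in $\gamma$ may be possible. Second, Theorem \ref{thm:converse}(b) makes a lower bound on $\gamma_k$ necessary for good conditioning, which is not the same as being necessary for exact recovery. We do not know a simple description of the ill-conditioned instances on which PCP is still exact.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:selector}}

We follow the truncation argument of \cite{BMM}, keeping track of $\eta$ and $m$.

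Let $\cF=\{Y\subset I:h(Y)\ge\tau\}$. For each $Y\in\cF$, fix $a^Y\in\mathcal A$ with $\sum_{i\in Y}a_i^Y\ge\tau$, and fix an ordering of $Y$ by decreasing weight. For $0\le j\le|Y|$, let $Y_j$ consist of the first $j$ elements. Let $\alpha_j(Y)$ be the weight of the next element, with $\alpha_{|Y|}(Y)=0$. Define
\[
D_j(Y,X)=\sum_{i\in Y}\bigl(1_X(i)-(1-\eta)\bigr)\min\bigl(a_i^Y,\alpha_j(Y)\bigr).
\]

Fix a safe $X$ and a set $Y\in\cF$. Call a pair $(Y',j)$ \emph{admissible} if $Y'\in\cF$, $Y'_j\subset X\cup Y$ and $D_j(Y',X)\ge0$. The pair $(Y,|Y|)$ is admissible. Choose an admissible pair with $j$ minimal and, subject to this, with $|Y'_j\setminus X|$ minimal. Put
\[
A=Y'_j\setminus X\subset Y,\qquad t=|A|,\qquad Z=X\cup A.
\]
The elements of $A$ have weight at least $\alpha_j(Y')$, so
\begin{equation}\label{eq:witness}
Y'_j\subset Z,\qquad D_j(Y',Z)\ge t\,\alpha_j(Y').
\end{equation}

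\paragraph{The set $A$ is large.} Removing the truncation affects only the elements of $Y'_j$, which lie in $Z$. Hence
\[
\sum_{i\in Y'}\bigl(1_Z(i)-(1-\eta)\bigr)a_i^{Y'}\ge D_j(Y',Z)\ge0,
\]
and $h(Z)\ge(1-\eta)\tau$. Since $X$ is safe, $t>m$. In particular $j\ge1$. The pair $(Y',j-1)$ is not admissible, so
\[
0>D_{j-1}(Y',X)-D_j(Y',X)=\bigl(\alpha_{j-1}(Y')-\alpha_j(Y')\bigr)(\eta j-t).
\]
Therefore $j<t/\eta$.

\paragraph{The set $A$ is nearly determined by $Z$.} For each triple $(Z,j,t)$ that occurs, fix one $Y''\in\cF$ that satisfies \eqref{eq:witness} and depends only on the triple. Deleting $t$ elements from $Z$ lowers $D_j(Y'',\cdot)$ by at most $t\,\alpha_j(Y'')$, so $D_j(Y'',X)\ge0$. Also $Y''_j\subset Z\subset X\cup Y$. Thus $(Y'',j)$ is admissible, and minimality gives $|Y''_j\setminus X|\ge t$. But $Y''_j\setminus X\subset A$, so $A\subset Y''_j$. Given $Z$ and $t$, the number of possible sets $A$ is consequently at most
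\[
\sum_{t\le j<t/\eta}\binom jt\le\frac t\eta\Bigl(\frac e\eta\Bigr)^t\le\Bigl(\frac6{\eta^2}\Bigr)^t.
\]

\paragraph{Summation.} Let $\mathcal G(X)$ be the family of sets $A$ obtained as $Y$ ranges over $\cF$. Every member of $\cF$ contains one of them. So, for each safe $X$,
\[
\P(\Lambda\in\cF)\le\sum_{A\in\mathcal G(X)}q^{|A|}.
\]
Let $\pi$ be the law $\Ber(p)$. Multiply this inequality by $\pi(X)$ and sum over the safe sets $X$. Since $X=Z\setminus A$ and $\pi(X)\le p^{-t}\pi(Z)$, we obtain
\[
\frac12\P(\Lambda\in\cF)\le\sum_Z\pi(Z)\sum_{t>m}\Bigl(\frac{6q}{\eta^2p}\Bigr)^t\le2x^{m+1}.
\]
This proves the lemma.\qed

\end{document}
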